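# A short proof of the structure theorem for tabular algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that a tabular algebra of finite rank with trace is isomorphic over $\mathbb Q(v)$ to its asymptotic version, and that the latter is a direct sum of matrix rings over table algebras. We derive this theorem directly from the axioms, by computing the degree of one determinant and the leading term of one matrix. The proof uses neither Lusztig's theory of cells nor the trace.

## Introduction

The aim of this note is to give a short, self-contained proof of the main theorem of Green's paper on tabular algebras [**5**, Theorem 3.2.4]. These algebras combine the table algebras of Arad and Blau [**1**] with the cellular algebras of Graham and Lehrer [**4**]. The theorem describes the asymptotic version $A^\infty$ of a tabular algebra $A$ of finite rank with trace, and says that $A$ and $A^\infty$ become isomorphic over $\mathbb Q(v)$.

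The original proof goes through Lusztig's theory of algebras at $v=\infty$ [**9**]. It establishes a cyclic symmetry of the leading structure constants, determines the two-sided cells, reconciles two definitions of the $\mathbf a$-function, and verifies Lusztig's properties $P_1$, $P_2$ and $P_3$. A result of [**9**], adapted to a different order on cells, then supplies a homomorphism $\Phi$, and a last argument treats injectivity. Green later observed [**6**, Lemmas 2.1.3–2.1.5] that, once the structure of $A^\infty$ is known from [**5**], one can obtain $\Phi$ from axiom (A3), and that it is given by the matrices appearing in that axiom. This is the closest earlier work, and we use the same map.

A related result is known for the affine cellular algebras of Koenig and Xi [**7**], whose layers are generalized matrix algebras in the sense of Brown [**2**]. Carvalho, Koenig, Lomp and Shalile [**3**, Theorem 4.3] show, by induction on a chain of ideals, that such an algebra is a product of matrix rings if all its Gram matrices are invertible. Invertibility is a hypothesis there, and the coefficient rings are commutative, which table algebras need not be.

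Our main observation is that the entries of the matrix of $\Phi$ are single structure constants, and that axiom (A4) makes the diagonal entry the unique one of highest degree in its row. The determinant is therefore nonzero. This decomposes $\mathbb Q(v)\otimes A$ in one step (Proposition 2.1.1), with no Gram matrices, no induction and no prior knowledge of $A^\infty$ or of the $\mathbf a$-function. One further lemma identifies $A^\infty$, and the theorem follows (Theorem 2.2.2). Comparing leading terms is a standard device, and is applied to $\Phi$ in [**5**] and, for Hecke algebras, in [**8**]. The saving here comes from applying it to the axioms themselves.

The whole proof is in §2, and it quotes no result from the literature. In §3 we record some by-products, including the fact that the trace axiom follows from the others.

## 1. Preliminaries

This section contains only definitions, all taken from [**5**]. We write $\mathcal A=\mathbb Z[v,v^{-1}]$, $\mathcal A^-=\mathbb Z[v^{-1}]$ and $k=\mathbb Q(v)$. The degree of a Laurent polynomial is its highest exponent, with $\deg 0=-\infty$. We call it *monic* if its leading coefficient is $1$.

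### 1.1 Tabular algebras

**Definition 1.1.1.** A *normalized table algebra* $(\Gamma,B)$ over $\mathbb Z$ is a ring $\Gamma$ with a $\mathbb Z$-basis $B$ containing $1$, and an involutory anti-automorphism $b\mapsto\bar b$ permuting $B$. If $\kappa(b,x)$ denotes the coefficient of $b$ in $x$, one also requires
$$\kappa(b'',bb')=\kappa(b,b''\overline{b'})\ge 0\qquad(b,b',b''\in B).$$
The displayed condition is not needed in §2.

**Definition 1.1.2.** A *tabular algebra* is an associative $\mathcal A$-algebra $A$ with a datum $(\Lambda,\Gamma,B,M,C,*)$ of the following kind.

**(A1)** To each element $\lambda$ of the finite poset $\Lambda$ are attached a normalized table algebra $(\Gamma(\lambda),B(\lambda))$ and a finite set $M(\lambda)$. The families
$$\mathbf c_\lambda=\{C^b_{S,T}: S,T\in M(\lambda),\ b\in B(\lambda)\}$$
together form an $\mathcal A$-basis $\mathbf c$ of $A$. This basis includes orthogonal idempotents $1_\varepsilon$ such that each $X\in\mathbf c$ equals $1_\varepsilon X1_{\varepsilon'}$ for some $\varepsilon,\varepsilon'$.

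**(A2)** The map $*$ is an $\mathcal A$-linear anti-automorphism of $A$ with $(C^b_{S,T})^*=C^{\bar b}_{T,S}$.

**(A3)** Extend the symbol $C^b_{S,T}$ $\mathcal A$-linearly in $b$, and let $A(<\lambda)$ be the span of the $\mathbf c_\mu$ with $\mu<\lambda$. For $h\in A$ and $C^b_{S,T}\in\mathbf c_\lambda$,
$$h\,C^b_{S,T}\equiv\sum_{S'\in M(\lambda)}C_{S',T}^{\,r_h(S',S)\,b}\mod A(<\lambda),$$
where $r_h(S',S)\in\mathcal A\otimes_{\mathbb Z}\Gamma(\lambda)$ depends on neither $T$ nor $b$.

We take the sets $M(\lambda)$ to be nonempty and pairwise disjoint.

### 1.2 The asymptotic algebra

For $X,Y\in\mathbf c$, write $XY=\sum_{Z\in\mathbf c}g_{X,Y,Z}Z$, and put
$$\mathbf a(Z)=\max_{X,Y\in\mathbf c}\deg g_{X,Y,Z}.$$
In infinite rank the maximum is assumed to exist. Since $Z=1_\varepsilon Z$ for some $\varepsilon$, we have $\mathbf a(Z)\ge0$. Let $\gamma_{X,Y,Z}$ be the coefficient of $v^{\mathbf a(Z)}$ in $g_{X,Y,Z}$.

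**Definition 1.2.1.** A *tabular algebra with trace* is a tabular algebra satisfying two more axioms.

**(A4)** Let $X=C^b_{S,T}$, $Y=C^{b'}_{U,V}$ and $Z$ belong to $\mathbf c$. Then $\deg g_{X,Y,Z}=\mathbf a(Z)$ exactly when $T=U$ and $Z=C^{b''}_{S,V}$ with $\kappa(b'',bb')\ne0$. If in addition $b=b'=b''=1$, then $g_{X,Y,Z}$ is monic.

**(A5)** Some $\mathcal A$-linear map $\tau:A\to\mathcal A$ satisfies $\tau(hh')=\tau(h'h)$, $\tau(h^*)=\tau(h)$ and, for every $X=C^b_{S,T}\in\mathbf c$,
$$\tau(v^{\mathbf a(X)}X)\equiv\delta_{S,T}\,\delta_{b,1}\mod v^{-1}\mathcal A^-.$$

**Definition 1.2.2.** Let $A^\infty_\lambda$ be the free $\mathbb Z$-module on $\{t_X:X\in\mathbf c_\lambda\}$, with product
$$t_Xt_Y=\sum_{Z\in\mathbf c_\lambda}\gamma_{X,Y,Z}\,t_Z.$$
The *asymptotic algebra* is $A^\infty=\bigoplus_\lambda A^\infty_\lambda$.

We do not assume that this product is associative, since that will follow from the theorem. The equivalent description of $A_\lambda^\infty$ as a quotient of a lattice is given in Remark 2.2.3.

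## 2. The structure theorem

From now on, $A$ is a tabular algebra satisfying (A4).

### 2.1 The cell representations

We start by putting the axioms in matrix form. For $\lambda\in\Lambda$, let
$$J_\lambda=M_{|M(\lambda)|}(\mathbb Z)\otimes_{\mathbb Z}\Gamma(\lambda)$$
be the ring of matrices over $\Gamma(\lambda)$ with rows and columns indexed by $M(\lambda)$. It has a basis consisting of the elements $e_X=e_{S,T}\otimes b$ for $X=C^b_{S,T}\in\mathbf c_\lambda$, where $e_{S,T}$ is a matrix unit. For $x\in\mathcal A\otimes J_\lambda$, let $x_Z\in\mathcal A$ be the coefficient of $e_Z$ in $x$, and put
$$\deg x=\max_Z\deg x_Z,\qquad C(x)=\sum_{Z\in\mathbf c_\lambda}x_ZZ.$$
Let $\rho_\lambda(h)$ be the matrix $(r_h(S,T))_{S,T}$. With congruences taken modulo $A(<\lambda)$, axiom (A3) reads
$$h\,C(x)\equiv C(\rho_\lambda(h)\,x).\tag{1}$$

Put $E=C(1)=\sum_S C^1_{S,S}$. The congruence $hE\equiv C(\rho_\lambda(h))$ determines $\rho_\lambda(h)$ and shows that $\rho_\lambda$ is linear. By (A3), $A(<\lambda)$ is a left ideal, so
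$$hh'E\equiv h\,C(\rho_\lambda(h'))\equiv C(\rho_\lambda(h)\rho_\lambda(h')).$$
Thus $\rho_\lambda:A\to\mathcal A\otimes J_\lambda$ is an algebra homomorphism.

**Proposition 2.1.1.** *For $X\in\mathbf c$ and $Z\in\mathbf c_\lambda$, we have*
$$\deg\rho_\lambda(X)_Z\le\mathbf a(Z),\quad\text{with equality if and only if }X=Z.\tag{2}$$
*If $A$ has finite rank, then $\rho=(\rho_\lambda)_{\lambda\in\Lambda}$ induces an isomorphism of $k$-algebras*
$$k\otimes_{\mathcal A}A\cong\bigoplus_{\lambda\in\Lambda} k\otimes_{\mathbb Z}J_\lambda.$$

*Proof.* Let $Z=C^b_{S,T}$. Then $\rho_\lambda(X)_Z$ is the coefficient of $b$ in $r_X(S,T)$. By (A3), this is the coefficient of $Z$ in $XC^1_{T,T}$. So (2) is axiom (A4) with $Y=C^1_{T,T}$.

In finite rank, let $P$ be the square matrix of $\rho$ with respect to the bases $\{X\}$ and $\{e_Z\}$. Its entry in row $Z\in\mathbf c_\lambda$ and column $X$ is $\rho_\lambda(X)_Z$. By (2), the product of the diagonal entries has degree $\sum_{Z\in\mathbf c}\mathbf a(Z)$, and every other term in the expansion of $\det P$ has smaller degree. Hence $\det P\ne0$. ∎

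### 2.2 Leading terms

It remains to identify $A^\infty_\lambda$ with $J_\lambda$. The matrix $G$ in the next lemma is the Gram matrix of the cell. The lemma takes the place of [**5**, Lemmas 2.2.2 and 2.2.3 and Proposition 2.3.1]; see also [**4**, Lemma 1.7].

**Lemma 2.2.1.** *Fix $\lambda\in\Lambda$. The function $\mathbf a$ takes a single value $d$ on $\mathbf c_\lambda$, and there is a matrix $G\in\mathcal A\otimes J_\lambda$ such that*
$$\rho_\lambda(C(x))=xG\ \text{ for all }x,\qquad \deg(G-v^d\cdot1)<d.$$

*Proof.* Let $x^\dagger$ be the transpose of $x$ with the bar map of $\Gamma(\lambda)$ applied $\mathcal A$-linearly to each entry. Then $\dagger$ is an involutory anti-automorphism, and $C(x)^*=C(x^\dagger)$ by (A2). Put $G=\rho_\lambda(E)^\dagger$. Since $*$ fixes $E$ and preserves $A(<\lambda)$, applying it to $E\,C(x^\dagger)\equiv C(\rho_\lambda(E)x^\dagger)$ gives $C(x)E\equiv C(xG)$. That is, $\rho_\lambda(C(x))=xG$. By (1) and (2),
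$$g_{X,Y,Z}=(e_XGe_Y)_Z,\qquad \mathbf a(Z)=\deg\,(e_ZG)_Z\qquad(X,Y,Z\in\mathbf c_\lambda).\tag{3}$$

Set $d=\deg G$. By (3), $\mathbf a(Z)\le d$ for all $Z\in\mathbf c_\lambda$; in particular $G\neq0$. Fix $S\in M(\lambda)$. Again by (3), the coefficient $p$ of $e_{T,U}\otimes b$ in $G$ is the coefficient of $C^b_{S,S}$ in $C^1_{S,T}C^1_{U,S}$. Axiom (A4) gives two cases:

- if $T\ne U$ or $b\ne1$, then $\deg p<\mathbf a(C^b_{S,S})\le d$;
- if $T=U$ and $b=1$, then $p$ is monic of degree $\mathbf a(C^1_{S,S})$, which does not depend on $T$.

Some coefficient of $G$ has degree $d$, so the common degree in the second case is $d$. Hence $\deg(G-v^d\cdot1)<d$, and (3) now gives $\mathbf a(Z)=d$ for all $Z\in\mathbf c_\lambda$. ∎

**Theorem 2.2.2** (Green [**5**, Theorem 3.2.4]). *Let $A$ be a tabular algebra of finite rank satisfying (A4), for instance one with trace.*

(i) *For each $\lambda\in\Lambda$, the map $t_X\mapsto e_X$ is an isomorphism of $\mathbb Z$-algebras*
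$$A^\infty_\lambda\cong M_{|M(\lambda)|}(\mathbb Z)\otimes_{\mathbb Z}\Gamma(\lambda).$$

(ii) *As $k$-algebras,*
$$k\otimes_{\mathcal A}A\;\cong\;k\otimes_{\mathbb Z}A^\infty\;\cong\;\bigoplus_{\lambda\in\Lambda}k\otimes_{\mathbb Z}M_{|M(\lambda)|}(\mathbb Z)\otimes_{\mathbb Z}\Gamma(\lambda).$$

*Proof.* Take the coefficient of $v^d$ in $g_{X,Y,Z}=(e_XGe_Y)_Z$. By Lemma 2.2.1, the result is $\gamma_{X,Y,Z}=(e_Xe_Y)_Z$, which proves (i). Part (ii) follows from (i) and Proposition 2.1.1. ∎

**Remark 2.2.3.** These are the same algebras and maps as in [**5**]. There, $A_\lambda$ is the span of $\mathbf c_\lambda$ with multiplication modulo $A(<\lambda)$, and $A^\infty_\lambda$ is the reduction modulo $v^{-1}$ of the $\mathcal A^-$-span of the elements $\widehat X=v^{-\mathbf a(X)}X$. By Lemma 2.2.1, $\widehat X\widehat Y=\sum_Z v^{-d}g_{X,Y,Z}\widehat Z$ in $A_\lambda$. So this span is closed under multiplication, and it reduces to the ring of Definition 1.2.2. (Part (i) is printed in [**5**] with $A_\lambda$ for $A_\lambda^\infty$. Its proof, and its quotation in [**6**], show that the latter is meant.)

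Under (i), the congruence $XE\equiv C(\rho_\lambda(X))$ identifies $\rho_\lambda$ with Lusztig's map
$$\Phi_\lambda(X)=\sum_{S\in M(\lambda),\ Z\in\mathbf c_\lambda}g_{X,C^1_{S,S},Z}\,t_Z.$$
Thus the first isomorphism in (ii) is $\Phi=(\Phi_\lambda)_\lambda$.

## 3. Concluding remarks

Nothing in this section is needed for Theorem 2.2.2.

### 3.1 The matrix of $\Phi$

The bound (2) depends on the row $Z$ and not on the column $X$. A small example shows that the distinction matters.

**Example 3.1.1.** Let $A$ be the Temperley–Lieb algebra with basis $\{1,u\}$, where $u^2=(v+v^{-1})u$. Its cells are $\{1\}$ and $\{u\}$, with $\mathbf a(1)=0$ and $\mathbf a(u)=1$, and
$$\Phi(1)=t_1+t_u,\qquad\Phi(u)=(v+v^{-1})t_u.$$
The injectivity argument in the arXiv version of [**5**] rescales columns, and asserts that $\Phi(\widehat X)-t_X\in v^{-1}\mathcal A^-\otimes A^\infty$. This fails here for $X=1$. Comparing degrees along rows, as in Proposition 2.1.1, repairs that step.

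By Lemma 2.2.1, the diagonal entries $(e_ZG)_Z$ of $P$ are monic, and hence so is $\det P$. Theorem 2.2.2 (ii) therefore holds with $k$ replaced by $F(v)$ for any field $F$, or by $\mathbb Z((v^{-1}))$.

Finite rank was used only to form $\det P$. In infinite rank, part (i) holds with the same proof, and $\rho$ is still injective, because (2) makes every finite principal minor of $P$ nonzero.

### 3.2 The trace axiom

The trace played no part in §2, and in fact it can be constructed from the results there. The formula below extends the one Green uses for generalized Temperley–Lieb algebras of type $ADE$ [**5**, §4.3].

**Proposition 3.2.1.** *A tabular algebra satisfying (A4) also satisfies (A5).*

*Proof.* For $x\in\mathcal A\otimes J_\lambda$, let $\operatorname{tr}x$ be the sum of the coefficients of the elements $e_{S,S}\otimes1$. Clearly $\operatorname{tr}x^\dagger=\operatorname{tr}x$. Definition 1.1.1 gives $\kappa(1,bb')=\delta_{b,\overline{b'}}=\kappa(1,b'b)$, so $\operatorname{tr}xy=\operatorname{tr}yx$. Let $d_\lambda$ be the value of $\mathbf a$ on $\mathbf c_\lambda$, and define
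$$\tau(h)=\sum_{\lambda\in\Lambda}v^{-2d_\lambda}\operatorname{tr}\rho_\lambda(h).$$
Then $\tau(hh')=\tau(h'h)$. We check the other conditions one summand at a time, with $G$ and $d=d_\lambda$ as in Lemma 2.2.1.

The $*$-stable left ideal $A(<\lambda)$ is two-sided, so $\rho_\lambda$ vanishes on it. Applying $*$ and then $\rho_\lambda$ to $hE\equiv C(\rho_\lambda(h))$ gives $G\rho_\lambda(h^*)=\rho_\lambda(h)^\dagger G$. By Lemma 2.2.1, $G$ is invertible in the Laurent series ring $J_\lambda((v^{-1}))$, to which $\operatorname{tr}$ extends coefficientwise. Hence $\tau(h^*)=\tau(h)$.

If $X=C^b_{S,T}\in\mathbf c_\lambda$, then
$$v^{\mathbf a(X)-2d}\operatorname{tr}\rho_\lambda(X)=\operatorname{tr}(v^{-d}e_XG)\equiv\delta_{S,T}\,\delta_{b,1}\mod v^{-1}\mathcal A^-.$$
It now suffices to show that $w(X):=\mathbf a(X)+\deg\rho_\lambda(X)$ is less than $2d$ for all $X\in\mathbf c\setminus\mathbf c_\lambda$.

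Suppose not. The function $w$ equals $2d$ on $\mathbf c_\lambda$, and it is bounded above by (2) and the finiteness of $\Lambda$. It therefore attains its maximum at some $X=C^b_{S,T}\notin\mathbf c_\lambda$, with $w(X)\ge2d$. Put $D=C^1_{T,T}$ and consider
$$\rho_\lambda(X)\rho_\lambda(D)=\sum_{Z\in\mathbf c}g_{X,D,Z}\,\rho_\lambda(Z).$$
By (A4) and maximality, the term $Z=X$ has degree $w(X)$ and all other terms have smaller degree. So the right side has degree at least $2d$. Neither $X$ nor $D$ lies in $\mathbf c_\lambda$, so by (2) the left side has degree less than $2d$. This is a contradiction. ∎
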